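# Monotone single index regression under arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the index of a monotone single index model can be estimated when the covariates are arbitrary and the link is only known to be bounded and monotone. The error of an index is the distance from the true regression function to the nearest monotone function of that index. Earlier bounds without smoothness assumptions are at best of order $n^{-1/3}$, the rate for the regression function itself. We show that in fixed dimension the minimax rate is $n^{-1/2}$ in $L_1$ and $n^{-5/12}$ in $L_2$, up to logarithmic factors. More precisely, if the candidate indices induce $M$ orderings of the observations, the worst-case minimax risk for the $s$th power of the $L_s$ distance, $1\le s\le2$, is of exact order $\epsilon(\epsilon+n^{-1/3})^{s-1}$, where $\epsilon^2=(\log M)/n$. One estimate attains all these rates. It is also nearly parametric in $L_2$, for every design, if the link is the distribution function of a log-concave density. The least squares and maximum rank correlation estimates can be slower by a power of $n$.

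## 1. Introduction

In many regression problems one mainly wants to know which combination of the covariates ranks the subjects by their expected response. The monotone single index model
$$
\mathbb E(Y\mid X=x)=F_0(\beta_0'x)
$$
expresses this aim. Here the index $\beta_0\in\mathbb R^d$ is the parameter of interest, and the link $F_0$ is an unknown nondecreasing function. Special cases are generalized linear models with unknown link, the binary choice model [8] and linear regression with current status data [20]. In the last two, $F_0$ is the distribution function of an unobserved error.

Several $\sqrt n$-consistent estimates of $\beta_0$ are available. They are based on rank correlation [12, 23], on kernel smoothing [15, 18], or on a score equation involving isotonic regression [3]. Their theory requires smoothness of the link or of the distribution of the covariates. For Gaussian covariates a linear estimate suffices; see [22].

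Much less is known without such conditions. Prediction bounds for Lipschitz links and general bounded covariates were given in [16, 17]. In [2], the least squares estimate of the index is shown to converge at least at rate $n^{-1/3}$, under conditions on the density of the covariates. The authors note that this rate may reflect their proof, which derives it from the rate for the regression function. For deterministic designs and Lipschitz links, [9] obtains $n^{-1/3}$ up to logarithms, and reports simulations in which this rate appears to be tight for a non-smooth link. The regression function cannot in general be estimated faster, even if $\beta_0$ is known. This leaves open whether the index can be estimated faster than the regression function with no regularity at all, and what the optimal rate is.

We answer both questions. Since $\beta_0$ need not be identifiable under an arbitrary design, we measure the error of $\beta$ by the $L_s$ distance between the regression function and the set of monotone functions of $\beta'x$. For fixed $d\ge2$, the worst-case rates over all designs are as follows.

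| Distance | Link | Upper bound | Lower bound |
|---|---|---|---|
| $L_1$ | bounded, monotone | $n^{-1/2}(\log n)^{1/2}$ | $n^{-1/2}$ |
| $L_2$ | bounded, monotone | $n^{-5/12}(\log n)^{1/4}$ | $n^{-5/12}$ |
| $L_2$ | with a log-concave density | $n^{-1/2}\log n$ | $n^{-1/2}$ |

In the first two rows, the logarithms only come from counting the orderings that a linear index can induce. In terms of that number, the bounds match up to absolute constants.

Our estimates compare candidates two at a time, as in [6, 24], through sums of differences of responses over matched pairs. Matchings of violated pairs are a standard way to certify distance from monotonicity in property testing [5, 11]. Weighted sums over such pairs are used in [14] to test conditional independence under isotonicity, and their power is related there to the distance from the isotonic cone. The additional fact we need is that one matching, computed from two orderings alone, is nearly optimal for *all* links at once.

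The exponent $5/12$ has a precedent in the comparison of two rows of a noisy bi-isotonic matrix [19, 21]. There one gains by restricting attention to the places where the rows increase, and our lower bound uses the same mechanism. In that problem the pairs to be compared are given by the columns, whereas we have to compare two arbitrary orderings.

Section 2 describes the model and the loss, and Section 3 the matching. The estimates and the minimax bounds are in Section 4, and random designs are treated in Section 5. Section 6 deals with computation and with two classical estimates. A discussion follows in Section 7, and the proofs are collected in the Appendix.

## 2. Model description

Let $x_1,\dots,x_n\in\mathbb R^d$, $n\ge2$, be arbitrary fixed points, and let $\Theta$ be a nonempty subset of $\mathbb R^d$. We observe independent responses $Y_1,\dots,Y_n$ with means $p_1,\dots,p_n$, and write $\xi=Y-p$. We use two assumptions.

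- **(A1)** Either all $Y_i$ take values in $[0,1]$, or all $Y_i$ are normal with variance at most one.
- **(A2)** $p_i=F_0(\beta_0'x_i)$ for some $\beta_0\in\Theta$ and some nondecreasing $F_0:\mathbb R\to[0,1]$.

Throughout, $\|\cdot\|$ is the Euclidean norm and $C$ is an absolute constant that may change from line to line. Under (A1), every convex function $\varphi$ with Euclidean Lipschitz constant $\Lambda$ satisfies
$$
\mathbb P\{\varphi(\xi)>\mathbb E\varphi(\xi)+\Lambda t\}\le e^{-t^2/2},\qquad t\ge0; \tag{2.1}
$$
see Theorems 5.6 and 6.10 of [7].

The vectors $(F(\beta'x_i))_{i\le n}$ with $F$ nondecreasing form the cone
$$
\mathcal K_\beta=\{q\in\mathbb R^n:\ q_i\le q_j\text{ whenever }\beta'x_i\le\beta'x_j\}.
$$
For $1\le s\le2$ we define the loss
$$
L_s(\beta)=\min_{q\in\mathcal K_\beta}\Bigl\{\frac1n\sum_{i=1}^n|p_i-q_i|^s\Bigr\}^{1/s}. \tag{2.2}
$$
There are three reasons for this choice.

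1. It is the error that remains when $\beta$ is combined with the best possible link. For binary responses, $L_2(\beta)^2$ is the excess Brier score after ideal isotonic recalibration.
2. It measures what the data can distinguish. For normal errors with unit variance, $nL_2(\beta)^2/2$ is the Kullback–Leibler divergence from the true distribution to the model with index $\beta$.
3. It connects with earlier work. The $L_s$ error of any monotone fit $\hat F(\hat\beta'x)$ is at least $L_s(\hat\beta)$. Identifiability conditions such as that of [9] are lower bounds for $L_2(\beta)$ in terms of $\|\beta-\beta_0\|$, so they convert our results into Euclidean bounds. See also Remark 5.1.

The loss depends on $\beta$ only through the weak ordering of the numbers $\beta'x_i$. Let $\Theta_n\subset\Theta$ contain one representative of each ordering induced by $\Theta$, and let $M\ge2$ be an upper bound for its cardinality. Our procedures also depend only on the orderings, so we may assume that $\beta_0\in\Theta_n$.

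An ordering is determined by the signs of $N=\binom n2$ linear forms in $\beta$. An arrangement of $N$ hyperplanes in $\mathbb R^d$ has at most $\sum_{k\le d}2^k\binom Nk\le(2N+1)^d$ faces. Hence we can always take
$$
M= n^{2d}. \tag{2.3}
$$

## 3. Behavior of the matched differences

Let $\beta$ be a candidate and $b$ a competitor. Let $R_i$ be the rank of $b'x_i$, with ties broken by the value of $i$. Call $(i,j)$ *discordant* if
$$
R_i>R_j\quad\text{and}\quad\beta'x_i\le\beta'x_j .
$$

**Definition 3.1** (matching). Go through the discordant pairs in decreasing order of $R_i-R_j$, breaking ties lexicographically. Keep $(i,j)$ unless a pair kept earlier has first coordinate $i$ or second coordinate $j$. The set of kept pairs is $\mathcal E(\beta,b)$, and for $q\in\mathbb R^n$ we put
$$
D_{\beta,b}\,q=(q_i-q_j)_{(i,j)\in\mathcal E(\beta,b)} .
$$

Each observation occurs at most once as a first coordinate and at most once as a second coordinate. So there are at most $n$ pairs, $D_{\beta,b}$ has operator norm at most 2, and the vector $D_{\beta,b}'\mathbf 1$ has entries in $\{-1,0,1\}$. Inequalities between vectors are understood coordinatewise.

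**Lemma 3.1.**

(i) If $q\in\mathcal K_\beta$, then $D_{\beta,b}\,q\le0$.

(ii) If $q\in\mathcal K_b$, then $D_{\beta,b}\,q\ge0$, and there is an $f\in\mathcal K_\beta$ such that, for all $s>0$,
$$
\sum_{k=1}^n|q_k-f_k|^s\le2\sum_{(i,j)\in\mathcal E(\beta,b)}(q_i-q_j)^s .
$$

Thus the matched differences $D_{\beta,b}Y$ have nonpositive means if $\beta$ is correct. If $b$ is correct, their means are nonnegative and control the loss of $\beta$. Neither statement depends on the link.

## 4. Rate-optimal estimation of the index

### 4.1. A simple estimate that does not involve the link

Define
$$
S(\beta)=\max_{b\in\Theta_n}\ \sum_{(i,j)\in\mathcal E(\beta,b)}(Y_i-Y_j),
$$
and let $\tilde\beta_n$ minimize $S$ over $\Theta_n$.

**Theorem 4.1.** Suppose that (A1) holds, and put $r_n=\{2\log(2M^2)/n\}^{1/2}$.

(i) [Oracle inequality] For every mean vector $p$,
$$
\mathbb E L_1(\tilde\beta_n)\le5\min_{\beta\in\Theta}L_1(\beta)+4r_n .
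$$

(ii) [Confidence set] Suppose also that (A2) holds, and put $u_\alpha=\{2\log(M/\alpha)/n\}^{1/2}$ for $0<\alpha<1$. The set $\{\beta\in\Theta:S(\beta)\le nu_\alpha\}$ contains $\beta_0$ with probability at least $1-\alpha$. The supremum of $L_1$ over this set has expectation at most $2u_\alpha+2r_n$.

The dimension of the cones, which can be as large as $n$, does not enter these bounds.

### 4.2. Optimal estimates involving bands for the link

For the $L_2$ loss, pairs with a large expected difference should get a large weight. We obtain such weights from multiscale bands of the kind used in [10].

Fix $\beta$ and $b$, write $D=D_{\beta,b}$, and number the observations so that $R_i=i$. Extend the data by setting $Y_l=0$ for $l\le0$ and $Y_l=1$ for $l>n$. Fix a residue $\nu\in\{0,1,2\}$. Let $A_k^+Y(i)$ be the average of $Y_l$ over the $2^k$ smallest integers $l>i$ with $l\equiv\nu\pmod 3$. Let $A_k^-Y(i)$ be the average over the $2^k$ largest such integers $l<i$. Put
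$$
K=\lceil\tfrac23\log_2n\rceil,\qquad\lambda_k=(K-k+1)2^{-k/2},
$$
and
$$
U_i^+=\min_{0\le k\le K}\{A_k^+Y(i)+\lambda_k\},\qquad U_i^-=\max_{0\le k\le K}\{A_k^-Y(i)-\lambda_k\}. \tag{4.1}
$$

Let $\mathcal E_\nu$ consist of the pairs $(i,j)\in\mathcal E(\beta,b)$ for which $\nu$ is the smallest residue different from those of $i$ and $j$. The three sets $\mathcal E_\nu$ partition $\mathcal E(\beta,b)$. The bands for residue $\nu$ are independent of the differences over $\mathcal E_\nu$.

The family $\mathcal W(\beta,b)$ consists of the following nonnegative weight vectors, indexed by $\mathcal E(\beta,b)$. Each has a penalty $\operatorname{pen}(w)$.

- **(W1)** The constant vector $\mathbf 1$, with penalty 0.
- **(W2)** For each $\nu$, the vector $w^\nu$ with entries $(U_i^+-U_j^-)_+$ on $\mathcal E_\nu$ and 0 elsewhere, with penalty 0.
- **(W3)** For each partition of the ranks into $m$ intervals, all nonnegative vectors $Dg$ such that $g_i$ is an affine function of $x_i$ on each interval. The penalty is $\pi_m=2\sqrt{m(d+1)}+4\sqrt{m\log n}$.

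With the convention $0/0=0$, define
$$
T(\beta)=\max_{b\in\Theta_n}\ \sup_{w\in\mathcal W(\beta,b)}\Bigl\{\frac{w'D_{\beta,b}Y}{\|w\|}-\operatorname{pen}(w)\Bigr\},
$$
and let $\hat\beta_n$ minimize $T$ over $\Theta_n$. No constants remain to be chosen.

**Theorem 4.2.** Suppose that (A1) and (A2) hold, and put $\epsilon=\{(\log M)/n\}^{1/2}$.

(i) [Arbitrary links] For $1\le s\le2$,
$$
\mathbb E L_s(\hat\beta_n)^s\le C\epsilon\,(\epsilon+n^{-1/3})^{s-1}.
$$

(ii) [Regular links] Suppose that there are a $\kappa\ge1$ and a nondecreasing function $G$, affine on each of $m$ intervals that partition $\mathbb R$, such that for all $u<v$,
$$
G(v)-G(u)\le F_0(v)-F_0(u)\le\kappa\{G(v)-G(u)\}+n^{-1/2}. \tag{4.2}
$$
Then
$$
\mathbb E L_2(\hat\beta_n)^2\le C\kappa^2\,\frac{\log M+m(d+\log n)}n .
$$

(iii) [Log-concave errors] If $F_0$ is the distribution function of a log-concave density, then
$$
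\mathbb E L_2(\hat\beta_n)^2\le C\,\frac{(d+\log n)\log n}n .
$$

**Remark 4.1.** The constants depend neither on the design nor on the link. Theorem 4.1 and Theorem 4.2(i) apply to any $M$ score functions, linear or not: use the scores as covariates, and let $\Theta$ consist of the coordinate vectors.

#### 4.2.1. Road map of the proof of Theorem 4.2

Let $\theta=D_{\hat\beta_n,\beta_0}\,p$. By Lemma 3.1 it is enough to bound $\theta$. The inequality $T(\hat\beta_n)\le T(\beta_0)$ shows that $w'\theta$ is at most of order $\|w\|\sqrt{\log M}$ for the weights (W1) and (W2). The first of these gives the $L_1$ bound.

The weights (W2) are built to overestimate $\theta$. Their inner product with $\theta$ is therefore essentially at least $\|\theta\|^2$. The price is that their norm can exceed $\|\theta\|$ by the Euclidean width of the bands, which is of order $n^{1/6}$. This leads to
$$
\|\theta\|^2\lesssim(\|\theta\|+n^{1/6})\sqrt{\log M}.
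$$
The rate $n^{-5/12}$ thus arises as the geometric mean of $n^{-1/2}$ and $n^{-1/3}$.

### 4.3. Lower bounds

**Theorem 4.3.** Let $h$ be an integer with $1\le h\le n/2$, and put $\epsilon=(h/n)^{1/2}$ and $\Theta=\{1\}\times\{-1,1\}^h$. Let the responses be Bernoulli, or normal with unit variance. There is an absolute constant $c>0$ with the following properties.

(i) [Arbitrary links] There is a design in $\mathbb R^{h+1}$, with $\beta'x_i\in[0,1]$ for all $\beta\in\Theta$, such that every estimate $\check\beta$ satisfies
$$
\sup_{\beta_0,F_0}\mathbb E L_s(\check\beta)^s\ge c\,\epsilon\,(\epsilon+n^{-1/3})^{s-1},\qquad1\le s\le2 .
$$
The supremum is over $\beta_0\in\Theta$ and distribution functions $F_0$ with density at most 2.

(ii) [Known link] If $F_0$ is the uniform distribution function on $[0,1]$, there is a design for which every estimate satisfies $\sup_{\beta_0}\mathbb E L_s(\check\beta)^s\ge c\,\epsilon^s$.

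Both bounds remain valid if $\check\beta'x$ is replaced by an arbitrary data-dependent score.

Take $h=\lfloor\log_2M\rfloor$. Theorems 4.2 and 4.3 then show that, for $2\le M\le2^{n/2}$, the minimax risk in the worst problem with at most $M$ orderings is of exact order $\epsilon(\epsilon+n^{-1/3})^{s-1}$, where $\epsilon^2=(\log M)/n$. For $s=2$ this is
$$
\frac{\log M}n+\frac{\sqrt{\log M}}{n^{5/6}} .
$$
Taking $h=d-1$ and using (2.3) gives the table of Section 1.

**Remark 4.2.** The bounds also match in the sparse model. Let $\Theta$ consist of the vectors with at most $k+1$ nonzero coordinates, where $k\ge1$, $d\ge\max(n,4k^2)$ and $k\log_2d\le n/2$. Then we can take $M=(dn^2)^{k+1}$, so that $\log M\le Ck\log d$.

Conversely, put $r=\lfloor\log_2\{(d-1)/k\}\rfloor$ and apply Theorem 4.3 with $h=kr$. Split the last $h$ covariates into $k$ groups of size $r$, and replace each group by its $2^r$ signed sums. Every index in the theorem becomes a sum of $k+1$ of at most $d$ new covariates. So the rate is exact, with $\epsilon^2=(k\log d)/n$.

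## 5. Estimation under a random design

Let the pairs $(X_i,Y_i)$ be independent and identically distributed, where $X_i$ has an arbitrary distribution $Q$ on $\mathbb R^d$. Suppose that $\mathbb E(Y_i\mid X_i)=F_0(\beta_0'X_i)$, with $\beta_0$ and $F_0$ as in (A2), and that (A1) holds conditionally on the covariates. Define
$$
L_s(\beta;Q)=\inf_{F\text{ nondecreasing}}\Bigl\{\int|F_0(\beta_0'x)-F(\beta'x)|^s\,dQ(x)\Bigr\}^{1/s}.
$$

**Theorem 5.1.** Parts (i) and (iii) of Theorem 4.2 hold for $L_s(\hat\beta_n;Q)$, with $\epsilon^2=(d\log n)/n$. Theorem 4.3 holds for $L_s(\check\beta;Q)$, with the design replaced by a distribution $Q$ of finite support.

**Remark 5.1.** Let $\Theta$ be the unit sphere and $d\ge2$. Suppose that $Q$ dominates a positive multiple of Lebesgue measure on a ball of radius $2r$. Suppose also that $F_0(\beta_0'x)$ takes two values $a<a'$ on the concentric ball of radius $r$. Then
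$$
\mathbb E\|\hat\beta_n-\beta_0\|=O\bigl(\sqrt{(\log n)/n}\bigr).
$$
No continuity of the link, moment condition or upper bound on a density is needed.

Indeed, for $a<t<a'$, the boundary of the half-space $\{F_0(\beta_0'x)>t\}$ passes through a point $y$ of the smaller ball. Its symmetric difference with $\{F(\beta'x)>t\}$ contains one of the two wedges on which $\beta'(x-y)$ and $\beta_0'(x-y)$ have opposite signs. Each wedge occupies a fraction $\angle(\beta,\beta_0)/(2\pi)$ of the ball of radius $r$ around $y$. Integration over $t$ shows that $L_1(\beta;Q)$ is at least a positive multiple of $\|\beta-\beta_0\|$.

## 6. Computation and comparison with classical estimates

Once the orderings have been listed, each matching takes $O(n^2)$ operations, so $\tilde\beta_n$ takes $O(M^2n^2)$. If the weights (W3) are omitted, the same holds for $\hat\beta_n$, and Theorem 4.2(i) remains valid. The first two rates in the table are therefore attained in polynomial time for fixed $d$. The weights (W3) involve a search over partitions, and are only used in parts (ii) and (iii).

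The least squares estimate minimizes $\min_{q\in\mathcal K_\beta}\|Y-q\|^2$ over $\beta$. The maximum rank correlation estimate [12] maximizes the number of pairs with $Y_i>Y_j$ and $\beta'x_i>\beta'x_j$. Neither attains the minimax rates.

**Theorem 6.1.** There are a constant $c>0$ and sequences of problems satisfying (A1) and (A2), with $d=2$, $|\Theta|=2$ and $n\to\infty$, in which the following hold.

(i) [Least squares] The least squares estimate has loss $L_1\ge cn^{-1/3}$ with probability tending to one.

(ii) [Rank correlation] The maximum rank correlation estimate has loss $L_1\ge cn^{-1/4}$ with probability at least $1/3$ for all large $n$.

Since $L_2\ge L_1$, the same bounds hold for $L_2$. In these problems $\hat\beta_n$ has losses $L_1=O_p(n^{-1/2})$ and $L_2=O_p(n^{-5/12})$.

## 7. Discussion

The worst-case rate for the index of a monotone single index model is faster than that for its regression function, even with no regularity of the design or the link. In $L_1$, choosing among $M$ isotonic cones has the same rate as choosing among $M$ known vectors. In $L_2$, the unknown link has a cost, but a much smaller one than its estimation.

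We have not closed the logarithmic gap for $\Theta=\mathbb R^d$ with $d$ fixed. Our algorithms take time exponential in $d$. The proofs also require independent responses given the whole design, so they do not cover covariates chosen on the basis of earlier responses.

## 8. Appendix

### 8.1. Behavior of the matching

*Proof of Lemma 3.1.* Part (i) and the first assertion of (ii) follow from the definition of a discordant pair.

Let $q\in\mathcal K_b$, so that $q_i$ is nondecreasing in $R_i$. Let $\alpha_k$ be the difference $q_k-q_j$ for the kept pair $(k,j)$ with first coordinate $k$. Let $\gamma_k$ be the difference $q_i-q_k$ for the kept pair $(i,k)$ with second coordinate $k$. Either number is set to zero if there is no such pair. We claim that
$$
q_i-\alpha_i\le q_j+\gamma_j\qquad\text{whenever }\beta'x_i\le\beta'x_j. \tag{8.1}
$$

If $R_i\le R_j$, this holds because $q_i\le q_j$. Otherwise $(i,j)$ is discordant. By the order in which the pairs are examined, there is then a kept pair $(i,j')$ with $R_{j'}\le R_j$, or a kept pair $(i',j)$ with $R_{i'}\ge R_i$. In the first case $\alpha_i\ge q_i-q_j$, and in the second case $\gamma_j\ge q_i-q_j$. This proves (8.1).

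Now define
$$
f_k=\max\{q_i-\alpha_i:\ \beta'x_i\le\beta'x_k\}.
$$
Then $f\in\mathcal K_\beta$, and $q_k-\alpha_k\le f_k\le q_k+\gamma_k$ by (8.1). Hence $|q_k-f_k|^s\le\alpha_k^s+\gamma_k^s$, and summation over $k$ gives (ii). ∎

### 8.2. Behavior of the simple estimate

*Proof of Theorem 4.1.* Write $a(\beta,b)=D_{\beta,b}'\mathbf 1\in\{-1,0,1\}^n$, so that $S(\beta)=\max_ba(\beta,b)'Y$. By (A1) and Hoeffding's lemma, each variable $a(\beta,b)'\xi$ is sub-Gaussian with variance proxy $n$. Therefore $W_1=\max_{\beta,b}|a(\beta,b)'\xi|$ satisfies $\mathbb EW_1\le nr_n$.

(i) Let $\beta_*\in\Theta_n$ minimize $L_1$, and choose $q\in\mathcal K_{\beta_*}$ with $\Delta:=\|p-q\|_1=nL_1(\beta_*)$. Lemma 3.1(i) gives $S(\beta_*)\le\Delta+W_1$. Hence
$$
a(\tilde\beta_n,\beta_*)'q\le S(\tilde\beta_n)+\Delta+W_1\le2\Delta+2W_1 .
$$
By Lemma 3.1(ii) and the triangle inequality,
$$
nL_1(\tilde\beta_n)\le\Delta+2a(\tilde\beta_n,\beta_*)'q\le5\Delta+4W_1 .
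$$

(ii) We have $S(\beta_0)\le\max_ba(\beta_0,b)'\xi$. This exceeds $nu_\alpha$ with probability at most $Me^{-nu_\alpha^2/2}=\alpha$. Moreover, every $\beta$ satisfies $nL_1(\beta)\le2a(\beta,\beta_0)'p\le2S(\beta)+2W_1$. ∎

### 8.3. Behavior of the bands

Take $b=\beta_0$ in (4.1), and fix the residue $\nu$. Extend $p$ in the same way as $Y$. The extended sequence $p$ is nondecreasing with values in $[0,1]$, and $\xi$ vanishes outside $\{1,\dots,n\}$. The excess widths and the violations of the bands are
$$
z_i^+=(U_i^+-p_i)_+,\quad z_i^-=(p_i-U_i^-)_+,\quad v_i^+=(p_i-U_i^+)_+,\quad v_i^-=(U_i^--p_i)_+ .
$$

**Lemma 8.1.** Under (A1) and (A2), for either sign:

(i) $\mathbb E\|z^\pm\|^2\le Cn^{1/3}$.

(ii) For every fixed $a\in[0,\infty)^n$ and $t\ge0$,
$$
\mathbb P\{a'v^\pm>n^{-1/3}\|a\|_1+4\|a\|t\}\le e^{-t^2/2}.
$$

*Proof.* It suffices to treat the upper band, since reversing the order and replacing $Y$ by $1-Y$ interchanges the two bands.

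(i) Put $B_k(i)=p_{i+3\cdot2^k}-p_i$. Then
$$
0\le A_k^+p(i)-p_i\le B_k(i),\qquad\sum_{i=1}^nB_k(i)\le3\cdot2^k,
$$
where the last bound follows by telescoping. Let $k(i)$ be the largest $k\le K$ with $B_k(i)\le2^{-k/2}$. It exists, because $B_0(i)\le1$. For $k=k(i)$ we have $z_i^+\le2\lambda_k+|A_k^+\xi(i)|$, and so
$$
\mathbb E(z_i^+)^2\le8\lambda_k^2+2\cdot2^{-k}\le10\lambda_k^2 .
$$

If $k(i)=k<K$, then $B_{k+1}(i)>2^{-(k+1)/2}$. There are at most $3\cdot2^{3(k+1)/2}\le9\cdot2^{3k/2}$ such values of $i$. The same count is valid for $k=K$, since $n\le2^{3K/2}$. Thus
$$
\mathbb E\|z^+\|^2\le90\sum_{k=0}^K2^{k/2}(K-k+1)^2\le C2^{K/2}\le Cn^{1/3}.
$$

(ii) Since $A_k^+p(i)\ge p_i$, we have
$$
v_i^+\le\bar v_i(\xi):=\max_{k\le K}\bigl(-A_k^+\xi(i)-\lambda_k\bigr)_+ .
$$
The variable $A_k^+\xi(i)$ is centered and is a linear function of $\xi$ with Lipschitz constant at most $2^{-k/2}$. Integrating (2.1), and putting $j=K-k$, gives
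$$
\mathbb E\bar v_i\le\sum_{k=0}^K2^{-k/2}\int_{K-k+1}^\infty e^{-t^2/2}\,dt\le2^{-K/2}\sum_{j\ge0}2^{j/2}e^{-(j+1)^2/2}\le2^{-K/2}\le n^{-1/3}.
$$

Each $\bar v_i$ is convex, and
$$
|\bar v_i(\xi)-\bar v_i(\eta)|\le\max_kA_k^+|\xi-\eta|(i).
$$
The Hardy–Littlewood inequality [13] states that, for a nonnegative sequence $(y_l)$,
$$
\sum_l\Bigl(\sup_{r\ge1}\frac{y_l+\dots+y_{l+r-1}}r\Bigr)^2\le4\sum_ly_l^2 .
$$
Apply it along the residue class $\nu$. Each element of this class is the starting point of the averages for at most three values of $i$. It follows that $\|\bar v(\xi)-\bar v(\eta)\|^2\le12\|\xi-\eta\|^2$.

So $a'\bar v$ is convex, has Lipschitz constant at most $4\|a\|$, and has mean at most $n^{-1/3}\|a\|_1$. The claim follows from (2.1). ∎

### 8.4. Behavior of the weighted estimate

*Proof of Theorem 4.2.* Define
$$
W=\max_{\beta,b\in\Theta_n}\ \sup_{w\in\mathcal W(\beta,b)}\Bigl(\frac{|w'D_{\beta,b}\xi|}{\|w\|}-\operatorname{pen}(w)\Bigr)_+ .
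$$
We first show that
$$
\mathbb P(W>2t)\le9M^2e^{-t^2/2},\qquad t\ge0. \tag{8.2}
$$

Fix $\beta$ and $b$, and write $D=D_{\beta,b}$. For a fixed $w$, the function $w'D\xi/\|w\|$ is linear in $\xi$ with Lipschitz constant at most 2. By (2.1), the weight (W1) contributes at most $2e^{-t^2/2}$ to the probability.

For $w^\nu$, condition on the observations whose rank has residue $\nu$. The weight is then fixed, and $(w^\nu)'D\xi$ involves only the other observations. So the three weights (W2) contribute at most $6e^{-t^2/2}$.

For (W3), fix a partition into $m$ intervals. The corresponding weights lie in a linear space of dimension at most $m(d+1)$. If $P$ is the orthogonal projection on this space, then $|w'D\xi|/\|w\|\le\|PD\xi\|$. The right side is convex and 2-Lipschitz in $\xi$, and $\mathbb E\|PD\xi\|^2\le4m(d+1)$. By (2.1),
$$
\mathbb P(\|PD\xi\|>\pi_m+2t)\le n^{-2m}e^{-t^2/2}.
$$
There are at most $n^{m-1}$ partitions into $m$ intervals, so these weights contribute at most $e^{-t^2/2}$ in total. A union bound over $\beta$ and $b$ proves (8.2). In particular, $\mathbb EW^2\le C\log M$.

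Lemma 3.1(i) gives $T(\beta_0)\le W$, and hence $T(\hat\beta_n)\le W$. Put $\theta=D_{\hat\beta_n,\beta_0}\,p\ge0$. From the definitions of $T$ and $W$ we obtain
$$
w'\theta\le2\{W+\operatorname{pen}(w)\}\|w\|\qquad\text{for all }w\in\mathcal W(\hat\beta_n,\beta_0). \tag{8.3}
$$
Also, by Lemma 3.1(ii),
$$
nL_s(\hat\beta_n)^s\le2\|\theta\|_s^s. \tag{8.4}
$$

*Part (i).* Taking $w=\mathbf 1$ in (8.3) gives
$$
\|\theta\|_1\le2W\sqrt n. \tag{8.5}
$$

For $\beta\in\Theta_n$, let $\theta^\nu(\beta)$ equal $D_{\beta,\beta_0}\,p$ on $\mathcal E_\nu$ and zero elsewhere. This vector is not random. We apply Lemma 8.1(ii) to it twice. For the upper band, $a$ is obtained by placing the entries of $\theta^\nu(\beta)$ at the first coordinates of their pairs. For the lower band, they are placed at the second coordinates.

Let $W'$ be the smallest $t\ge0$ for which the inequality $a'v^\pm\le n^{-1/3}\|a\|_1+4\|a\|t$ holds in all these cases, that is, for all $\beta$, all $\nu$ and both signs. Then $\mathbb P(W'>t)\le6Me^{-t^2/2}$, so $\mathbb E(W')^2\le C\log M$. Let $Z$ be the sum of the six norms $\|z^\pm\|$, over both signs and the three residues. By Lemma 8.1(i), $\mathbb EZ^2\le Cn^{1/3}$.

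Now take $\beta=\hat\beta_n$ and write $\theta^\nu=\theta^\nu(\hat\beta_n)$. For $e=(i,j)\in\mathcal E_\nu$,
$$
\theta_e-v_i^+-v_j^-\le w_e^\nu\le\theta_e+z_i^++z_j^- .
$$
Consequently,
$$
\|w^\nu\|\le\|\theta^\nu\|+Z,\qquad(w^\nu)'\theta\ge\|\theta^\nu\|^2-2n^{-1/3}\|\theta\|_1-8W'\|\theta^\nu\| .
$$
Inserting these bounds in (8.3) and using (8.5), we get
$$
\|\theta^\nu\|^2\le(2W+8W')\|\theta^\nu\|+2WZ+4Wn^{1/6},
$$
and therefore
$$
\|\theta^\nu\|^2\le(2W+8W')^2+4WZ+8Wn^{1/6}.
$$
Sum over $\nu$, take expectations, and apply the Cauchy–Schwarz inequality to $WZ$. Together with (8.5), this gives
$$
\mathbb E\|\theta\|^2\le Cn\epsilon(\epsilon+n^{-1/3}),\qquad\mathbb E\|\theta\|_1\le Cn\epsilon .
$$
By Hölder's inequality, $\mathbb E\|\theta\|_s^s\le(\mathbb E\|\theta\|_1)^{2-s}(\mathbb E\|\theta\|^2)^{s-1}$. Part (i) now follows from (8.4).

*Part (ii).* Put $g_i=G(\beta_0'x_i)$ and $w=D_{\hat\beta_n,\beta_0}\,g$. This is a weight of type (W3), with penalty at most $\pi_m$. By (4.2),
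$$
0\le w\le\theta\le\kappa w+n^{-1/2}\mathbf 1 .
$$
Hence $\|w\|^2\le w'\theta$, and (8.3) gives $\|w\|\le2(W+\pi_m)$. Since there are at most $n$ pairs, $\|\theta\|\le2\kappa(W+\pi_m)+1$. Now use (8.4).

*Part (iii).* Let $f$ be the upper semicontinuous version of the density, let $u_0$ be a mode, and put $J=\lceil\log_2(4n)\rceil$. Let $G'(u)$ be the largest of the numbers $2^{-j}f(u_0)$, $0\le j\le J$, that does not exceed $f(u)$. Set $G'(u)=0$ if there is none, and let $G$ be a primitive of $G'$.

The superlevel sets of $f$ are nested intervals, so $G$ is affine on each of at most $2J+3$ intervals. Where $G'>0$, we have $G'\le f\le2G'$. Where $G'=0$, log-concavity gives
$$
f(u)\le2^{-J/2}\sqrt{f(u)f(u_0)}\le2^{-J/2}f\bigl((u+u_0)/2\bigr).
$$
The integral of the right side is $2^{1-J/2}\le n^{-1/2}$. So (4.2) holds with $\kappa=2$ and $m\le C\log n$. The result follows from part (ii) and (2.3). ∎

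### 8.5. The lower bound

*Proof of Theorem 4.3.* We combine Assouad's method with a sparse mixture of the kind used in signal detection [4]. The design has $h$ blocks of $m$ cells each. Put
$$
J=hm,\qquad\delta=\tfrac18\sqrt{2J/n},\qquad\rho=m^{-1/2}.
$$
Each cell $l=1,\dots,J$ has a level $t_l\in[1/4,3/4]$. There are two constructions.

- **(a)** If $h\le n^{1/3}/2$, take $m=\lfloor n^{1/3}/(2h)\rfloor$ and $t_l=\frac14+\frac{2l-1}{4J}$. Then $n^{1/3}/4\le J\le n^{1/3}/2$, and $\delta\le1/(16J)$.
- **(b)** For any $h\le n/2$, take $m=1$ and $t_l=1/2$ for all $l$. Then $\delta\le1/8$.

For part (i) we use (a) when it applies, and (b) otherwise. For part (ii) we use (b).

Let $j(l)$ be the block containing cell $l$, and let $e_1,\dots,e_h$ be the coordinate vectors of $\mathbb R^h$. Cell $l$ consists of the two points
$$
x_l^\pm=(t_l,\ \pm\delta e_{j(l)}).
$$
Each is repeated $\lfloor n/(2J)\rfloor$ times. The remaining observations are placed at the origin.

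Draw $\omega$ uniformly from $\{-1,1\}^h$ and set $\beta_0=(1,\omega)$. Independently, draw independent Bernoulli variables $\eta_1,\dots,\eta_J$ with mean $\rho$. Let $F_0$ be the piecewise linear distribution function through $(0,0)$, $(1,1)$ and the points
$$
(t_l\pm\delta,\ t_l\pm\eta_l\delta).
$$
In (a), the bound on $\delta$ shows that its slopes lie in $[0,2]$. In (b), all $\eta_l$ equal one, and $F_0$ is the uniform distribution function. In both cases the mean response at $x_l^\pm$ is $t_l\pm\omega_{j(l)}\eta_l\delta$.

Given an estimated score, let $\hat\omega_l=1$ if it ranks $x_l^+$ strictly above $x_l^-$, and $\hat\omega_l=-1$ otherwise. Suppose that $\eta_l=1$ and $\hat\omega_l\ne\omega_{j(l)}$. Then the absolute errors of any nondecreasing function of the score at these two points add up to at least $2\delta$. The sum of their $s$th powers is therefore at least $2\delta^s$. Each point carries at least a fraction $1/(4J)$ of the observations. Under the prior, we thus have
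$$
\mathbb EL_s^s\ge\frac{\rho\,\delta^s}{2J}\sum_{l=1}^J\mathbb P(\hat\omega_l\ne\omega_{j(l)}\mid\eta_l=1). \tag{8.6}
$$

Fix $l$, and condition on $\eta_l=1$ and on the parameters of all other blocks. Let $P_\pm$ be the distribution of the data given $\omega_{j(l)}=\pm1$. Let $P_0$ be the distribution obtained by giving both points of each cell $k$ in block $j(l)$ the mean $t_k$.

Consider one observation in such a cell. If its mean is $t_k\pm\delta$, its squared likelihood ratio has $P_0$-expectation $1+\delta^2/\{t_k(1-t_k)\}$ in the Bernoulli case, and $e^{\delta^2}$ in the normal case. Both are at most $1+16\delta^2/3$. A cell contains at most $n/J$ observations, and $(n/J)(16\delta^2/3)=1/6$.

Let $\eta$ and $\eta'$ be independent draws of the indicators in block $j(l)$, conditioned on $\eta_l=\eta_l'=1$. Then
$$
1+\chi^2(P_\pm,P_0)\le\mathbb E\exp\Bigl(\frac16\sum_k\eta_k\eta_k'\Bigr)=e^{1/6}\Bigl(1+\frac{e^{1/6}-1}m\Bigr)^{m-1}<\frac32. \tag{8.7}
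$$
Total variation distance is at most half the square root of the $\chi^2$ divergence. So the total variation distance between $P_+$ and $P_-$ is at most $2^{-1/2}$. Each probability in (8.6) is therefore at least $(1-2^{-1/2})/2>1/8$, and
$$
\mathbb EL_s^s\ge\rho\,\delta^s/16 .
$$

In both constructions $\rho\delta\ge\epsilon/8$. In (b) we have $\rho=1$, which proves part (ii). In part (i) we have $J\ge\max(h,n^{1/3}/4)$, and hence $\delta\ge(\epsilon+n^{-1/3})/24$. This proves part (i). ∎

### 8.6. Random designs

*Proof of Theorem 5.1.* Let $Q_n$ be the empirical distribution of the covariates. Let $\mathcal A$ be the class of intersections of two open or closed half-spaces, where $\emptyset$ and $\mathbb R^d$ also count as half-spaces. On $2n$ points, this class has at most $H=(2n+1)^{2(d+1)}$ traces. Vapnik's inequality, in the form given in [1], states that
$$
\mathbb P\Bigl\{\sup_{A\in\mathcal A}\frac{Q(A)-Q_n(A)}{\sqrt{Q(A)}}>t\Bigr\}\le4He^{-nt^2/4}.
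$$
Let $V$ be the square of the positive part of this supremum. Then $\mathbb EV\le C(d\log n)/n$, and $Q(A)\le2Q_n(A)+V$ for all $A\in\mathcal A$.

For $u,v\in[0,1]$ we can write
$$
(u-v)_+^s=\int1\{v\le t,\ u>t'\}\,d\mu_s(t,t').
$$
Here $\mu_1$ is the uniform distribution on the diagonal of $[0,1]^2$. For $s>1$, $\mu_s$ is the probability measure with density $s(s-1)(t'-t)^{s-2}$ on $0\le t<t'\le1$.

In the definition of the loss we may assume that $F$ takes values in $[0,1]$. Apply the last identity to $F_0(\beta_0'x)$ and $F(\beta'x)$, in both orders. The resulting indicator functions of $x$ are indicators of sets in $\mathcal A$. Hence, simultaneously for all $\beta$,
$$
L_s(\beta;Q)^s\le2L_s(\beta)^s+2V.
$$
The upper bounds follow by applying Theorem 4.2 conditionally on the covariates, with $M=n^{2d}$. For part (i), note that $\epsilon^2\le\epsilon^s$ if $\epsilon\le1$, and that the bound is trivial otherwise.

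For the lower bounds, let $Q$ be uniform on the $2J$ points $x_l^\pm$ of Section 8.5. Inequality (8.6) remains valid. The $P_0$-expectation of the product of the likelihood ratios for $\eta$ and $\eta'$ is now at most
$$
\Bigl(1+\frac{16\delta^2}{3J}\sum_k\eta_k\eta_k'\Bigr)^n\le\exp\Bigl(\frac16\sum_k\eta_k\eta_k'\Bigr).
$$
So (8.7) holds as well, and the rest of the proof is unchanged. ∎

### 8.7. Behavior of the classical estimates

*Proof of Theorem 6.1.* Any two weak orderings can be realized by the two coordinates of points in $\mathbb R^2$. It therefore suffices to describe the ordering of the true index $\beta_0$ and that of one other index $\beta_1$. In both parts, $k$ is an integer tending to infinity.

(i) Let the errors be standard normal. Put $N=A^2k^2$, where the integer $A$ is chosen below, and put $n=4kN$ and $\delta=(20N)^{-1/2}$. Groups $l=1,\dots,k$ have $2N$ observations each, with mean $l/(k+2)$. A last group has $2kN$ observations. Its two halves have means $(k+1)/(k+2)\mp\delta$.

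Both indices rank the groups in increasing order. The index $\beta_0$ is constant on each of the first $k$ groups, and on each half of the last group, whose halves it ranks correctly. The index $\beta_1$ splits each of the first $k$ groups into a lower and an upper half, is constant on these halves, and is constant on the last group. Then $L_1(\beta_1)\ge\delta/2$, which is of order $n^{-1/3}$.

The cone $\mathcal K_{\beta_0}$ lies in a subspace of dimension $k+2$ that contains $p$. So the residual sum of squares for $\beta_0$ is at least $\|\xi\|^2-k+o_p(k)$.

We now construct a fit for $\beta_1$. Let $\zeta_l\in\mathbb R^2$ be $\sqrt N$ times the pair of mean errors in the two halves of group $l$. Let $y_l$ be the projection of $\zeta_l$ on $\{y:y_1\le y_2\}$ if $\|\zeta_l\|\le A/4$, and let $y_l=0$ otherwise. As $A\to\infty$, $\mathbb E\|y_l\|^2\to3/2$. Fix $A$ so that this expectation is at least $1.4$.

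On the two halves of group $l$, fit the true mean plus the respective coordinates of $y_l/\sqrt N$. On the last group, fit the constant $(k+1)/(k+2)$. The perturbations are at most $1/(4k)$ in absolute value, so this fit belongs to $\mathcal K_{\beta_1}$ for $k\ge2$. Its residual sum of squares is
$$
\|\xi\|^2-\sum_{l=1}^k\|y_l\|^2+2kN\delta^2+O_p(\sqrt k)\le\|\xi\|^2-1.3k+o_p(k).
$$
Least squares therefore selects $\beta_1$ with probability tending to one.

(ii) Let the responses be Bernoulli. Put $n=4k^4$ and $\delta=1/(4k)$, and let $\beta_0$ rank the observations in the order $1,\dots,n$. The first $2k^4$ observations have mean $1/4$. The others form $k$ consecutive blocks of size $2k^3$. The two halves of block $l$ have means $1/4+(l-1)\delta$ and $1/4+l\delta$.

The index $\beta_1$ reverses the order of the first $2k^4$ observations and interchanges the two halves of each block. Then $L_1(\beta_1)\ge k^4\delta/n=1/(16k)$, which is of order $n^{-1/4}$.

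For binary responses and untied indices, the rank correlation criterion equals $\sum_iY_iR_i(\beta)$ plus a term not depending on $\beta$. Here $R_i(\beta)$ is the rank of $\beta'x_i$. The difference
$$
\sum_iY_i\{R_i(\beta_0)-R_i(\beta_1)\}
$$
has mean $k^6/4$. Its variance is at least $(1+o(1))k^{12}/2$, from the first $2k^4$ terms alone, and its summands are bounded by $2k^4$. By the central limit theorem, the limit inferior of the probability that it is negative is at least $\Phi(-\sqrt2/4)>1/3$. ∎
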